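\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}

\begin{document}

\title{\bf On the spectral extremal problem of $3$-uniform hypergraphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Ellingham, Lu and Wang conjectured that, for large $n$, the faces of $K_2+P_{n-2}$ form the planar $3$-uniform hypergraph of order $n$ with the largest spectral radius. In 2026, Liu and O settled the planar problem and left open the extremal configuration for each Euler genus $\gamma\ge1$. In this paper, we solve the $3$-uniform problem for every $\gamma\geq 1$ and all sufficiently large $n$. We first prove a structural theorem for embedded hypergraphs of large spectral radius. We deduce that the extremal hypergraph of Euler genus $\gamma$ is unique: it is a non-orientable triangulation with two dominating vertices and a chain of $\gamma$ crosscaps. We also find the unique extremal hypergraph on the torus, and the asymptotic gain over the planar maximum on every other closed surface. This gain has order $n^{-7/12}$ on non-orientable surfaces, $n^{-5/8}$ on orientable surfaces of genus at least two, and $n^{-2/3}$ on the torus.

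\section{Introduction}

Boots and Royle \cite{BR} and Cao and Vince \cite{CV} conjectured that the join $K_2+P_{n-2}$ has the largest spectral radius among planar graphs of order $n\ge 9$. Tait and Tobin \cite{TT} proved this for large $n$, and Liu, Ning and Wang \cite{LNW} proved it in full. Fang, Lin and Shi \cite{FLS} and Wang, Huang and Lin \cite{WHL} showed that two dominating vertices persist when a fixed subgraph not contained in $K_{2,n-2}$ is forbidden. On other surfaces, Ellingham and Zha \cite{EZ} obtained the upper bound $2+\sqrt{2n+8\gamma-6}$, where $\gamma$ is the Euler genus. Recently, Zhai, Fang and Lin \cite{ZFL} proved that for large $n$ the extremal graphs arise from $K_2+P_{n-2}$ by adding $3\gamma$ edges.

A \textit{$3$-graph} $H$ is a set of triples on a finite vertex set. Its \textit{shadow} $\partial H$ is the graph of pairs contained in a triple, and the \textit{link} $L_p$ of a vertex $p$ is the graph of pairs $qr$ with $pqr\in H$. The \textit{spectral radius} of $H$ (see \cite{CD,Nik}) is
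\[
\lambda(H)=\max\Big\{3\Phi_H(x): x\ge 0,\ \sum_p x_p^3=1\Big\},\qquad\text{where }\ \Phi_H(x)=\sum_{pqr\in H}x_px_qx_r .
\]
We say that $H$ is \textit{embeddable} in a closed surface $\Sigma$ if its vertices and its shadow can be drawn in $\Sigma$ without crossings so that each triple bounds a face that is an open disc. The main examples are the sets of faces of simple triangulations. Let $\spex(n,\Sigma)$ be the largest spectral radius of an $n$-vertex $3$-graph embeddable in $\Sigma$, and let $\SPEX(n,\Sigma)$ be the set of $3$-graphs attaining it.

Ellingham, Lu and Wang \cite{ELW} solved the outerplanar version of this problem for large $n$, and conjectured that $K_2+P_{n-2}$ is extremal on the sphere (see also \cite[Conjecture 6]{LN}). Liu and O \cite{LO} confirmed the conjecture, in a study of the face hypergraphs of plane graphs with all faces of length $k$. In \cite[Section 4]{LO} they raised the problem of identifying the extremal configuration for Euler genus $\gamma\ge1$, and noted that it is open for every $k\ge 3$. Here we solve it for $k=3$.

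Put $m=n-2$, take the vertex set $\{u,w,1,\dots,m\}$, and let $B_i=\{2i-1,2i\}$. Let $\Gamma_0$ be the path $1,3,5,\dots,6,4,2$ through all of $1,\dots,m$. For a fixed $r\ge0$, let $\Gamma_r$ be the path obtained from $\Gamma_0$ by replacing, for $i=1,\dots,r$, the perfect matching between $B_i$ and $B_{i+1}$ with the other one. Define
\begin{align*}
S_{n,r}&=\{uw1,uw2\}\cup\{upq:pq\in E(\Gamma_0)\}\cup\{wpq:pq\in E(\Gamma_r)\},\\
T_{n,r}&=S_{n,r}\cup C_1\cup\dots\cup C_r,\qquad\text{where } C_i=\{B_i\cup\{p\}:p\in B_{i+1}\}.
\end{align*}
Thus $T_{n,0}$ consists of the faces of $K_2+P_{n-2}$. For $r\ge1$, the $3$-graph $T_{n,r}$ triangulates the non-orientable surface $\mathbb N_r$ of Euler genus $r$ (Lemma \ref{lem:T}). Our structural theorem says that a $3$-graph can match its spectral radius only by containing its chain of crosscaps.

\begin{thm}\label{thm:1}
Fix $\gamma\ge0$ and $r\ge1$, and let $n$ be sufficiently large. Suppose that an $n$-vertex $3$-graph $H$ is embeddable in a surface of Euler genus at most $\gamma$, and that $\lambda(H)\ge\lambda(T_{n,r})$. Then the vertices of $H$ can be labelled $u,w,1,\dots,m$ so that the following hold.
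\begin{enumerate}[(i)]
\item Each of the links $L_u$ and $L_w$ is a cycle of length $n-1$.
\item The triples of $H$ that meet $B_1\cup\dots\cup B_r$ are exactly the triples of $T_{n,r}$ that meet this set.
\end{enumerate}
\end{thm}

The first application answers the question of Liu and O for $k=3$. The extremal $3$-graph is a triangulation, so the answer is the same if only triangulations are allowed.

\begin{thm}\label{thm:2}
Fix $\gamma\ge1$, and let $n$ be sufficiently large. If an $n$-vertex $3$-graph $H$ is embeddable in a surface of Euler genus at most $\gamma$, then $\lambda(H)\le\lambda(T_{n,\gamma})$, with equality if and only if $H\cong T_{n,\gamma}$. In particular, $\SPEX(n,\mathbb N_\gamma)=\{T_{n,\gamma}\}$.
\end{thm}

For graphs, the extremal structure on the torus was described in \cite{ZFL}. For $3$-graphs, it is the triangulation $U_n=S_{n,2}\cup\{134,346,235,245\}$.

\begin{thm}\label{thm:3}
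If $\Sigma$ is the torus and $n$ is sufficiently large, then $\SPEX(n,\Sigma)=\{U_n\}$.
\end{thm}

On every fixed surface, $\spex(n,\Sigma)=(1+o(1))(16n)^{1/3}$. Our last result measures the effect of the surface. It shows that one crosscap is worth more than any fixed number of handles.

\begin{thm}\label{thm:4}
Let $\Sigma$ be a fixed closed surface other than the sphere. Then
\[
\spex(n,\Sigma)-\lambda(T_{n,0})=(1+o(1))\cdot
\begin{cases}
2^{1/2}(16n)^{-7/12},&\mbox{if $\Sigma$ is non-orientable},\\
2^{3/4}(16n)^{-5/8},&\mbox{if $\Sigma$ is orientable of genus at least $2$},\\
(16n)^{-2/3},&\mbox{if $\Sigma$ is the torus}.
\end{cases}
\]
\end{thm}

We do not identify the extremal $3$-graph on an individual orientable surface of genus at least two, and we do not treat faces of length $k\ge4$.

The proofs build on the method of \cite{WHL}, which goes back to \cite{TT,FLS} and was applied to hypergraphs in \cite{ELW,LO}. One first uses a threshold on the eigenvector, together with sparsity, to isolate two heavy vertices. One then compares entries along the remaining paths, where each step away from an end brings in a new scale. In our setting the $j$th scale is $n^{-(1-2^{-j})/3}$. A single triple avoiding both heavy vertices can outweigh a missing triple at one of them, and a local switch can change the surface. We therefore replace the edge switches of \cite{WHL} with one global comparison (Lemma \ref{lem:compare}).

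\section{Key Lemmas}\label{sec:2}

Throughout, $H$ is an $n$-vertex $3$-graph embeddable in a surface of Euler genus at most $\gamma$. Asymptotic notation refers to an arbitrary sequence of such $3$-graphs with $n\to\infty$. Implied constants may depend on $\gamma$ and on the fixed integers $r,s,j$ below.

The first lemma is standard. It follows from Euler's formula and the cyclic order of the faces around a vertex (see \cite{MT}).

\begin{lem}\label{lem:basic}
\begin{enumerate}[(i)]
\item The shadow $\partial H$ has at most $3n-6+3\gamma$ edges and contains no $K_{3,2\gamma+3}$. Any $t$ vertices span at most $3t+3\gamma$ of its edges.
\item Each pair lies in at most two triples. Hence $|H|\le 2n-4+2\gamma$, and if equality holds then every edge of $\partial H$ lies in exactly two triples.
\item Each link has maximum degree at most two. If a link contains a cycle, then all its edges lie on that cycle.
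\end{enumerate}
\end{lem}

\begin{lem}\label{lem:T}
For $r\ge1$ and large $n$, the $3$-graph $T_{n,r}$ triangulates $\mathbb N_r$.
\end{lem}
\begin{proof}
The links of $u$ and $w$ are cycles, and each vertex $p>2r+2$ has a $4$-cycle as its link. The link of $2i-1$ is the cycle $(u,w,4,2,3)$ if $i=1$, the cycle $(u,2i-3,2i-2,w,2i+2,2i,2i+1)$ if $2\le i\le r$, and the cycle $(u,2r-1,2r,w,2r+3)$ if $i=r+1$. The vertex $2i$ is symmetric to $2i-1$. So $T_{n,r}$ triangulates a connected closed surface. It has $2n-4+2r$ faces, so its Euler genus is $r$. Finally, the five triples
\begin{equation}\label{eq:mob}
wu1,\quad u13,\quad 132,\quad 32w,\quad 2wu
\end{equation}
form a M\"obius band.
\end{proof}

When vertices are labelled by integers, $\operatorname{mid}(e)$ denotes the middle element of a triple $e$.

\begin{lem}\label{lem:mid}
Label some vertices of $H$ by $1,\dots,t$, and fix $s\ge0$. Let $N'$ be a set of at most $K$ triples of $H$ on these vertices, each with $\operatorname{mid}(e)>s$. If $\varphi$ is non-increasing and $\varphi(i)=0$ for $i>t$, then
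\[
\sum_{e\in N'}\varphi(\operatorname{mid}(e))=O\Big(\sum_{i=1}^{K}\varphi(s+i)\Big).
\]
\end{lem}
\begin{proof}
A triple with middle element at most $s+i$ contains an edge of $\partial H$ inside $\{1,\dots,s+i\}$. By Lemma \ref{lem:basic}, $N'$ has $O(\min\{i,K\})$ such triples for each $i\ge1$. Summation by parts gives the result.
\end{proof}

For a graph $L$ and a vector $z$, write $Q(L,z)=\sum_{pq\in E(L)}z_pz_q$. The next inequality is classical (compare \cite{Sup}); we include a proof.

\begin{lem}\label{lem:rearr}
If $z_0\ge z_1\ge\dots\ge z_m\ge0$ and $C$ is a Hamilton cycle on $\{0,\dots,m\}$, then $Q(C,z)\le z_0(z_1+z_2)+Q(\Gamma_0,z)$.
\end{lem}
\begin{proof}
The vector $z$ is a non-negative combination of the indicator vectors of the sets $I_i=\{0,\dots,i\}$. For $i\le j$, let $e_{ij}$ count the pairs $(p,q)\in I_i\times I_j$ with $pq\in E(C)$. Always $e_{ij}\le2i+2$. If $j<m$, then $I_j$ spans at most $j$ edges of $C$, so $e_{jj}\le 2j$ and $e_{j-1,j}\le 2j-1$. The cycle obtained by joining $0$ to both ends of $\Gamma_0$ attains the smallest applicable bound for every pair $i\le j$.
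\end{proof}

For the rest of this section, we fix $r\ge0$ and a $3$-graph $R\supseteq S_{n,r}$ on the vertex set of $S_{n,r}$, and we assume that $\lambda:=\lambda(H)\ge\lambda(R)$. Put $\eps=1/\lambda$. Let $x\ge0$ be a maximizing vector for $H$, scaled so that $\sum_p x_p^3=6$. Then
\begin{equation}\label{eq:eig}
\lambda x_p^2=Q(L_p,x)\qquad\text{for every vertex }p.
\end{equation}
Name the vertices of $H$ as $u,w,1,\dots,m$ in non-increasing order of weight, and write $y_p=x_p$ for $1\le p\le m$. We call $u$ and $w$ the \textit{hubs}. Set $\sigma=x_u+x_w$ and $\theta=2\sigma\eps$.

\begin{lem}\label{lem:hubs}
We have $\lambda=(1+o(1))(16n)^{1/3}$, $x_u,x_w=1+o(1)$, $y_1=o(1)$ and $\sum_p(y_p-\theta)^2=o(n\theta^2)$. Moreover, any cycle in $L_u$ or $L_w$ has length $(1-o(1))n$ and contains an edge whose ends both have weight at most $1.1\theta$.
\end{lem}
\begin{proof}
Giving weight $1$ to the hubs of $S_{n,r}$ and $(4/m)^{1/3}$ to its other vertices shows that $\lambda\ge(1-o(1))(16n)^{1/3}$.

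Fix $\delta>0$, and let $X=\{p:x_p\ge\delta\}$, so that $|X|\le6\delta^{-3}$. The triples with at least two vertices in $X$ contribute $O_\delta(1)$ to $\Phi_H(x)$. By Lemma \ref{lem:mid}, applied to all vertices in order of weight, the triples missing $X$ contribute $O(\delta\sum_p x_p^2)=O(\delta n^{1/3})$. For the other triples $hpq$, with $h\in X$, we use $x_px_q\le(x_p^2+x_q^2)/2$. They contribute at most
\[
\sum_{p\notin X}x_p^2\sum_{h\in X,\ hp\in E(\partial H)}x_h .
\]
As $\partial H$ has no $K_{3,2\gamma+3}$, only $O_\delta(1)$ vertices have three neighbours in $X$. Letting $\delta\to0$ slowly and applying H\"older's inequality, we get
\[
2\lambda=\Phi_H(x)\le\sigma\sum_p y_p^2+o(n^{1/3})\le (x_u+x_w)(6-x_u^3-x_w^3)^{2/3}n^{1/3}+o(n^{1/3}).
\]
The function $(a+b)(6-a^3-b^3)^{2/3}$, for $a,b\ge0$ with $a^3+b^3\le 6$, has its unique maximum $2\cdot16^{1/3}$ at $a=b=1$. This proves the estimates for $\lambda$, $x_u$ and $x_w$. It also gives $\sum y_p^3=4+o(1)$ and $\sum y_p^2=(1+o(1))\lambda$.

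Now $\theta=(4+o(1))\eps$ and $m\theta^3=4+o(1)$. Therefore
\[
\sum_p(y_p-\theta)^2(2y_p+\theta)=2\sum_p y_p^3-3\theta\sum_p y_p^2+m\theta^3=o(1).
\]
Hence $y_1=o(1)$ and $\sum(y_p-\theta)^2=o(n\theta^2)$.

By \eqref{eq:eig}, $\lambda x_u^2$ is at most the sum of $x_p^2$ over the neighbours of $u$ in $\partial H$. Since $\lambda=(1+o(1))n\theta^2$, the vertex $u$ has $(1-o(1))n$ neighbours, and likewise for $w$. Only $o(n)$ vertices have weight above $1.1\theta$, so the last assertion follows from Lemma \ref{lem:basic}\,(iii).
\end{proof}

We regard $L_u$ and $L_w$ as graphs on $\{0,1,\dots,m\}$, where $0$ stands for the other hub. Let
\[
D_u=m+1-|E(L_u)|,\qquad D_w=m+1-|E(L_w)|,\qquad D=D_u+D_w .
\]
Both $D_u$ and $D_w$ are non-negative. Let $N$ be the set of triples of $H$ that contain no hub. At most two triples contain both hubs, so Lemma \ref{lem:basic}\,(ii) gives
\begin{equation}\label{eq:N}
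|N|\le2\gamma+D.
\end{equation}

Let $z$ be obtained from $x$ by replacing each $y_p$ with $z_p=\max\{y_p,\theta\}$. Let $\bar z$ be obtained from $z$ by replacing both entries on each pair $B_i\subseteq\{1,\dots,m\}$ with
\[
M_i=\big((z_{2i-1}^3+z_{2i}^3)/2\big)^{1/3}.
\]
By Lemma \ref{lem:hubs}, $\sum(z_p^3-y_p^3)\le3\theta^2\sum|y_p-\theta|=o(1)$, so the cubes of the entries of $\bar z$ sum to $6+o(1)$. For a $3$-graph $F$ on our vertex set, put
\[
f_F(v)=\Phi_F(v)-\frac{\lambda}{3}\sum_p v_p^3 .
\]
Then $f_H(x)=0$, and $f_R(v)\le0$ for all $v\ge0$.

\begin{lem}\label{lem:compare}
For every fixed $s\ge0$, we have $f_{S_{n,s}}(\bar z)\ge2D\eps^2-\Phi_N(x)$.
\end{lem}
\begin{proof}
In each of the two links, give the vertex $0$ half the weight of the hub it stands for, and call this weight $y_0=z_0$. Then $\Phi_{H\setminus N}(x)=x_uQ(L_u,y)+x_wQ(L_w,y)$, and $f_{H\setminus N}(x)=-\Phi_N(x)$. We modify the weights and the links in three steps.

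First we pass from $y$ to $z$. For $L\in\{L_u,L_w\}$ we have
\[
Q(L,y)=\frac12\sum_p d_L(p)y_p^2-\frac12\sum_{pq\in E(L)}(y_p-y_q)^2,
\]
and $|z_p-z_q|\le|y_p-y_q|$. Put $g(t)=\sigma t^2-\lambda t^3/3$ and $\kappa_p=x_u(1-d_{L_u}(p)/2)+x_w(1-d_{L_w}(p)/2)$, so that $0\le\kappa_p\le\sigma$. It follows that
\[
f_{H\setminus N}(z)-f_{H\setminus N}(x)\ge\sum_{p:\,y_p<\theta}\big(g(\theta)-g(y_p)-\kappa_p(\theta^2-y_p^2)\big).
\]
The function $g$ increases on $[0,\theta]$, and $g(\theta)-g(\theta/2)=\sigma\theta^2/6$. Considering $y_p\ge\theta/2$ and $y_p<\theta/2$ separately, we see that each summand is at least $-\frac56\kappa_p\theta^2$. So this step loses at most $\frac56\theta^2(x_uD_u+x_wD_w)$.

Next we turn $L_u$ into a Hamilton cycle. If $L_u$ is a union of paths, we add $D_u$ edges, and $Q(L_u,z)$ grows by at least $D_u\theta^2$. Otherwise $L_u$ is a cycle together with $D_u$ isolated vertices. If $D_u>0$, take an edge $pq$ as in Lemma \ref{lem:hubs} and replace it with a path through the isolated vertices. The gain is at least
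\[
\theta(z_p+z_q)+(D_u-1)\theta^2-z_pz_q=D_u\theta^2-(z_p-\theta)(z_q-\theta)\ge0.99D_u\theta^2 .
\]
We treat $L_w$ in the same way. The net gain of the first two steps is at least $(0.99-\frac56)\theta^2(x_uD_u+x_wD_w)\ge2D\eps^2$.

Finally, Lemma \ref{lem:rearr} shows that replacing both cycles with those of $S_{n,0}$ loses nothing. Passing from $z$ to $\bar z$ preserves the sum of cubes. By the Cauchy--Schwarz and power mean inequalities,
\[
z_{2i-1}+z_{2i}\le2M_i,\qquad z_{2i-1}z_{2i}\le M_i^2,\qquad z_{2i-1}z_{2i+1}+z_{2i}z_{2i+2}\le2M_iM_{i+1}.
\]
Hence $f_{S_{n,0}}(\bar z)\ge f_{S_{n,0}}(z)$. Since $\bar z$ is constant on each $B_i$, we have $f_{S_{n,s}}(\bar z)=f_{S_{n,0}}(\bar z)$.
\end{proof}

Define $\Delta=\Phi_N(x)-\Phi_{R\setminus S_{n,r}}(\bar z)$. Lemma \ref{lem:compare} gives $0\ge f_R(\bar z)\ge2D\eps^2-\Delta$. Consequently,
\begin{equation}\label{eq:Delta}
\Delta\ge2D\eps^2,\qquad\text{and}\qquad f_R(v)-f_R(\bar z)\le\Delta\quad\text{for all }v\ge0 .
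\end{equation}

We now introduce the scales. Let $\mu_0=1/2$ and $\mu_{j+1}=\sqrt{2\eps\mu_j}$. Then $\mu_j=2\eps(4\eps)^{-2^{-j}}$, and in particular
\[
\mu_1=\eps^{1/2},\qquad\mu_2=2^{1/2}\eps^{3/4},\qquad\mu_3=2^{3/4}\eps^{7/8}.
\]
For fixed $j$ we have $\eps=o(\mu_j)$ and $\mu_{j+1}=o(\mu_j)$.

We call $H$ \textit{$j$-aligned} if $y_{2i-1},y_{2i}=(1+o(1))\mu_i$ for $1\le i\le j$, and the following holds in each of $L_u$ and $L_w$: the vertex $0$ is adjacent to both vertices of $B_1$, and $B_{i-1}$ is joined to $B_i$ by a perfect matching for $2\le i\le j$. By convention, $H$ is always $0$-aligned. These notions do not depend on $R$. Put
\[
K=|N|+1,\qquad W_j=\sum_{2j<i\le2j+K}y_i^2,
\]
where $y_i=0$ for $i>m$.

\begin{lem}\label{lem:tail}
If $H$ is $j$-aligned, then $W_j=O(\mu_{j+1}^2+D\eps^2)$.
\end{lem}
\begin{proof}
Let $I=\{i\le m:2j<i\le2j+K\}$ and $Y=\sum_{i\in I}y_i$, and sum \eqref{eq:eig} over $p\in I$.

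Consider first the triples that contain a hub. In $L_u$ and $L_w$, the only possible neighbours of $I$ with smaller labels are the vertices of $B_j$, or the vertex $0$ if $j=0$. These contribute $O(\mu_j)$. Each vertex of $I$ occurs at most four times as a neighbour, and a neighbour beyond $I$ weighs no more than any vertex of $I$. So the other neighbours contribute $O(Y)$.

A triple $e\in N$ contributes at most $3y_1y_{\operatorname{mid}(e)}$. By Lemma \ref{lem:mid}, these terms total $O(y_1(y_1+Y))=O(\mu_j+Y)$. Here we used $y_1=o(1)$, and $y_1^2=O(\eps)$ when $j\ge1$.

Thus $\lambda W_j=O(\mu_j+\sqrt{KW_j})$, which gives $W_j=O(\eps\mu_j+K\eps^2)$. Now apply \eqref{eq:N}.
\end{proof}

By Lemmas \ref{lem:mid} and \ref{lem:tail}, $\Delta\le\Phi_N(x)=O(y_1W_0)=o(\eps+D\eps^2)$. Together with \eqref{eq:Delta}, this yields $D=o(1/\eps)$, and so
\begin{equation}\label{eq:start}
\Delta=o(\eps)\qquad\text{and}\qquad W_0=O(\eps).
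\end{equation}

\begin{lem}\label{lem:level}
Suppose that $H$ is $j$-aligned. Then $y_{2j+1}\le(1+o(1))\mu_{j+1}$. If also $\Delta=o(\mu_j\mu_{j+1})$, then $H$ is $(j+1)$-aligned.
\end{lem}
\begin{proof}
Let $p>2j$. For $j\ge1$, the vertex $p$ has at most one neighbour in $B_j$ in each of $L_u$ and $L_w$, because these links have no short cycles. It has no neighbour with a smaller label. Let $t_p\in\{0,1,2\}$ be the number of these links in which $p$ has a neighbour in $B_j$. For $j=0$, put $t_p=2$ if $uwp\in H$, and $t_p=0$ otherwise.

The link of $p$ in $N$ has maximum degree at most two and at most $2K$ non-isolated vertices. So it contributes at most $2W_0=O(\eps)$ to \eqref{eq:eig}. Therefore
\[
\lambda y_p^2=(t_p+o(1))\mu_j+O(y_{2j+1}).
\]
Taking $p=2j+1$ gives the first assertion. Substituting it back, we obtain
\begin{equation}\label{eq:tp}
y_p^2=(t_p/2+o(1))\mu_{j+1}^2\qquad\text{for all }p>2j .
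\end{equation}

Now suppose that $\Delta=o(\mu_j\mu_{j+1})$, and write $\mu=\mu_{j+1}$ and $M=M_{j+1}$. Since $R\supseteq S_{n,r}$, the coefficient of $v_{2j+1}$ in $\Phi_R(v)$ at $v=\bar z$ is at least $(2-o(1))\mu_j=(1-o(1))\lambda\mu^2$. If $M<\mu$, then raising this entry from $M$ to $\mu$ increases $f_R$ by at least
\[
(1-o(1))\lambda\mu^2(\mu-M)-\frac\lambda3(\mu^3-M^3)=\frac\lambda3(\mu-M)^2(2\mu+M)-o(\lambda\mu^3).
\]
By \eqref{eq:Delta}, the increase is at most $\Delta=o(\lambda\mu^3)$. Hence $M\ge(1-o(1))\mu$.

As $\theta=o(\mu)$, the first assertion now forces $y_{2j+1},y_{2j+2}=(1+o(1))\mu$. By \eqref{eq:tp}, $t_p=2$ for both $p\in B_{j+1}$. For $j=0$, this says that $uw1,uw2\in H$. For $j\ge1$, each vertex of $B_j$ has room for only one more neighbour in each link, so we obtain the required perfect matchings.
\end{proof}

\section{A structural theorem for embedded $3$-graphs of large spectral radius}\label{sec:3}

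In this section we take $R=T_{n,r}$. We allow $r=0$ in the following claim, since that case is needed in Section \ref{sec:4}. Write $N_j=N\setminus(C_1\cup\dots\cup C_{j-1})$, and let $A_j$ be the set of triples of $N_j$ that contain $B_j$. Note that $|A_j|\le2$.

\begin{claim}\label{claim:main}
For $1\le j\le r+1$, the following hold.
\begin{enumerate}[(a)]
\item The $3$-graph $H$ is $j$-aligned, $C_1\cup\dots\cup C_{j-1}\subseteq N$, and no triple of $N_j$ meets $B_1\cup\dots\cup B_{j-1}$. For each $i<j$, the links $L_u$ and $L_w$ use different matchings between $B_i$ and $B_{i+1}$.
\item We have $\Delta=O(\mu_j^2\mu_{j+1})$, and $H$ is $(j+1)$-aligned.
\end{enumerate}
\end{claim}
\begin{proof}
For $j=1$, statement (a) follows from \eqref{eq:start} and Lemma \ref{lem:level}. Assume (a) for some $j\le r+1$. We shall prove (b) for $j$, and then (a) for $j+1$ if $j\le r$.

For $i<j$ we have $\Phi_{C_i}(x)\le2M_i^2M_{i+1}=\Phi_{C_i}(\bar z)$. Each triple $e\in N_j\setminus A_j$ has $\operatorname{mid}(e)>2j$, and all its vertices have weight $O(\mu_j)$. By Lemmas \ref{lem:mid} and \ref{lem:tail}, these triples contribute $O(\mu_jW_j)=O(\mu_j\mu_{j+1}^2)+o(D\eps^2)$. Thus
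\begin{equation}\label{eq:step}
2D\eps^2\le\Delta\le\Phi_{A_j}(x)-\sum_{i=j}^{r}2M_i^2M_{i+1}+O(\mu_j\mu_{j+1}^2)+o(D\eps^2).
\end{equation}
By Lemma \ref{lem:level}, each triple of $A_j$ contributes at most $(1+o(1))\mu_j^2\mu_{j+1}$. So \eqref{eq:step} gives $\Delta=O(\mu_j^2\mu_{j+1})=o(\mu_j\mu_{j+1})$, and (b) follows from Lemma \ref{lem:level}.

Now let $j\le r$. Then \eqref{eq:step} gives $\Phi_{A_j}(x)\ge(2-o(1))\mu_j^2\mu_{j+1}$. Every vertex beyond $B_{j+1}$ has weight $O(\mu_{j+2})=o(\mu_{j+1})$. Hence $A_j$ has two triples, both with their third vertex in $B_{j+1}$. That is, $A_j=C_j$.

Write $B_j=\{p,p'\}$. The link $L_p$ contains the two edges from $p'$ to $B_{j+1}$, and edges $uq$ and $wq'$ with $q,q'\in B_{j+1}$. If $j=1$, it also contains $uw$, giving five edges on five vertices. If $j\ge2$, it also contains the edge $B_{j-1}$ and one edge from each hub to $B_{j-1}$, giving seven edges on seven vertices. In either case these edges contain a cycle. By Lemma \ref{lem:basic}\,(iii), they form a cycle and are all the edges of $L_p$. So $q\ne q'$, and no further triple contains $p$. The same applies to $p'$, which proves (a) for $j+1$.
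\end{proof}

{\flushleft\it Proof of Theorem \ref{thm:1}.}
Apply Claim \ref{claim:main} with $j=r+1\ge2$. By (b) and \eqref{eq:Delta},
\[
2D\eps^2\le\Delta=O(\mu_2^2\mu_3)=O(\eps^{19/8}),
\]
so $D=0$ for large $n$. Lemma \ref{lem:basic}\,(iii) now gives (i). Exchange the labels within the pairs $B_2,\dots,B_{r+1}$ where necessary, so that $L_u$ uses the matchings of $\Gamma_0$. By (a), the link $L_w$ uses those of $\Gamma_r$, and the triples of $N$ meeting $B_1\cup\dots\cup B_r$ are exactly those of $C_1\cup\dots\cup C_r$. This proves (ii).\qed

\section{Proof of Theorems \ref{thm:2}--\ref{thm:4}}\label{sec:4}

Write $\lambda_0=\lambda(T_{n,0})$. We begin with a lower bound, in which the $\mu_j$ may be computed with $\eps=(16n)^{-1/3}$.

\begin{lem}\label{lem:lower}
Fix $s\ge0$ and a finite set $F$ of triples of positive integers. Then
\[
\lambda(S_{n,s}\cup F)\ge\lambda_0+\Big(\frac12-o(1)\Big)\sum_{e\in F}\prod_{p\in e}\mu_{\lceil p/2\rceil}.
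\]
\end{lem}
\begin{proof}
Apply Section \ref{sec:2} with $H=R=T_{n,0}$. The hubs are the two vertices of large degree, so $N=\emptyset$ and $\Delta=0$. By Lemma \ref{lem:level}, $M_j=(1+o(1))\mu_j$ for each fixed $j$. By Lemma \ref{lem:compare}, $f_{S_{n,s}\cup F}(\bar z)\ge\Phi_F(\bar z)$. The result follows because the cubes of the entries of $\bar z$ sum to $6+o(1)$.
\end{proof}

\subsection{The extremal $3$-graph of given Euler genus}

{\flushleft\it Proof of Theorem \ref{thm:2}.}
Suppose that $\lambda(H)\ge\lambda(T_{n,\gamma})$, and apply Theorem \ref{thm:1} with $r=\gamma$. Exactly $2n-4$ triples contain a hub, and $C_1\cup\dots\cup C_\gamma$ supplies $2\gamma$ more. By Lemma \ref{lem:basic}\,(ii), there are no other triples, and each edge of $\partial H$ lies in exactly two triples.

The link $L_u$ induces a spanning path on $\{2\gamma+1,\dots,m\}$ whose ends form $B_{\gamma+1}$. No edge $pq$ of this path lies in a triple of $C_1\cup\dots\cup C_\gamma$. So the second triple containing $pq$ is $wpq$. Thus $L_w$ contains the same path, and $H\cong T_{n,\gamma}$. Lemma \ref{lem:T} completes the proof.\qed

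\subsection{The extremal $3$-graph on the torus}

Let $J$ consist of the ten triples of $S_{n,2}$ inside $\{u,w,1,\dots,6\}$.

\begin{lem}\label{lem:J}
The $3$-graph $J$ is embeddable in the torus. In every such embedding, the remaining faces of $\partial J$ are three discs $Z_1,Z_2,Z_3$, bounded by the cycles $(1,4,6,3)$, $(2,4,5,3)$ and $(u,5,w,6)$, respectively.
\end{lem}
\begin{proof}
Up to reversal, the only coherent orientation of the triples is
\begin{equation}\label{eq:orient}
uw1,\ u13,\ u35,\ u64,\ u42,\ u2w,\ w54,\ w41,\ w23,\ w36 .
\end{equation}
At each vertex the triples form at most two fans. So the orientation determines the cyclic orders of the neighbours:
\[
\begin{array}{llll}
u:(6,4,2,w,1,3,5),&1:(3,u,w,4),&3:(5,u,1,6,w,2),&5:(u,3,4,w),\\
w:(5,4,1,u,2,3,6),&2:(3,w,u,4),&4:(2,u,6,1,w,5),&6:(4,u,w,3).
\end{array}
\]
Tracing faces gives the ten triples and the three stated quadrilaterals. As $8-21+13=0$, this rotation system has genus one. Hence it defines an embedding in the torus, and every embedding of $J$ in the torus is cellular with these faces.
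\end{proof}

Drawing the part of $\Gamma_0$ between $5$ and $6$ inside $Z_3$ and joining it to both hubs embeds $S_{n,2}$ in the torus. Adding the diagonals $34$ in $Z_1$ and $25$ in $Z_2$ shows that $U_n$ triangulates the torus.

We record one more observation. If $H$ is $2$-aligned and the two links use the same matching between $B_1$ and $B_2$, then each vertex of $B_1$ has a triangle in its link. By Lemma \ref{lem:basic}\,(iii),
\begin{equation}\label{eq:same}
\text{in this case no triple of $N$ meets $B_1$.}
\end{equation}

{\flushleft\it Proof of Theorem \ref{thm:3}.}
Let $H$ be embedded in the torus with $\lambda(H)\ge\lambda(U_n)$. By Lemma \ref{lem:lower}, $\lambda(H)\ge\lambda_0$. So Claim \ref{claim:main} applies with $r=0$ and $j=1$. Since $\mu_1^2\mu_2=o(\mu_2\mu_3)$, Lemma \ref{lem:level} then shows that $H$ is $3$-aligned.

Now take $R=U_n$, and let $A'=N\cap\{134,234\}$. There are $O(1)$ triples of $N\setminus(A_1\cup A')$ with middle element at most $4$, and each contributes $O(\mu_1\mu_2\mu_3)=o(\eps^2)$ to $\Phi_N(x)$. Those with a larger middle element contribute $O(\mu_1W_2)=o((1+D)\eps^2)$ in total. Also $\Phi_{U_n\setminus S_{n,2}}(\bar z)\ge M_1M_2^2$, and $\mu_1\mu_2^2=2\eps^2$. By \eqref{eq:Delta},
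\begin{equation}\label{eq:torus}
2D\eps^2\le\Phi_{A_1}(x)+2(|A'|-1)\eps^2+o((1+D)\eps^2).
\end{equation}
Thus $A_1\cup A'\neq\emptyset$. By \eqref{eq:same}, the two links use different matchings between $B_1$ and $B_2$.

Relabel within the pairs so that $L_u$ contains $13,35,24,46$ and $L_w$ contains $14,23$. Orient the torus so that $uw1$ is positive. Then $u35$ and $w23$ are positive, as in \eqref{eq:orient}. If $w35$ were in $H$, it would also be positive, and two triples would give the edge $35$ the same direction. So $L_w$ contains $36$ and $45$, and $J\subseteq H$.

We apply Lemma \ref{lem:J}. The vertices $1$ and $2$ lie on no common face of $\partial J$, so $A_1=\emptyset$. The triple $134$ requires the edge $34$ to lie in $Z_1$, and the triple $234$ requires it to lie in $Z_2$. Hence $|A'|\le1$. Now \eqref{eq:torus} gives $D=0$ and $|A'|=1$. By the symmetry $(1\,2)(3\,4)(5\,6)$ of $J$, we may assume that $134\in H$.

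As $D=0$, the other $n-8$ vertices are adjacent to $u$, so they lie in $Z_3$. This disc has room for at most $2(n-8)+2$ triples, and it contains $n-7$ triples at each hub. So it is triangulated by these triples. As in the proof of Theorem \ref{thm:2}, the two links use the same path from $5$ to $6$ inside it. The disc $Z_1$ can contain only the triples $134$ and $346$. The edge $34$ is not available in $Z_2$, so $Z_2$ can contain only $235$ and $245$. After relabelling the path, $H\subseteq U_n$.

Finally, applying \eqref{eq:eig} along the cycle $L_u$ shows that $x>0$. If $H\ne U_n$, then $\Phi_{U_n}(x)>\Phi_H(x)$, contrary to $\lambda(H)\ge\lambda(U_n)$.\qed

\subsection{The gain on an arbitrary surface}

{\flushleft\it Proof of Theorem \ref{thm:4}.}
The three claimed values are asymptotic to $\mu_1^2\mu_2$, $\mu_1^2\mu_3$ and $\mu_1\mu_2^2/2$, respectively.

We first prove the lower bounds. For $\mathbb N_\gamma$ and the torus, apply Lemma \ref{lem:lower} to $T_{n,\gamma}$ and $U_n$. For orientable genus at least two, start with $S_{n,2}$ on the torus and join $Z_1$ and $Z_2$ by a handle. The resulting annulus has $1,6$ on one boundary and $2,5$ on the other. Draw the path $5,1,2,6$ zigzagging across it, and add the edges $25$ and $16$ to form two triangular faces. This embeds $S_{n,2}\cup\{125,126\}$ in the orientable surface of genus two, and more handles can be added in an unused face. Lemma \ref{lem:lower} gives the required bound.

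For the upper bounds, let $H\in\SPEX(n,\Sigma)$. Then $\lambda\ge\lambda_0$. As in the proof of Theorem \ref{thm:3}, $H$ is $3$-aligned. Lemma \ref{lem:compare} with $s=0$ gives
\[
\frac{\lambda_0-\lambda}{3}\,(6+o(1))\ge f_{T_{n,0}}(\bar z)\ge2D\eps^2-\Phi_N(x).
\]
Combining this with \eqref{eq:step} for $r=0$ and $j=1$, we get
\begin{equation}\label{eq:upper}
\lambda-\lambda_0\le\Big(\frac12+o(1)\Big)\big(\Phi_N(x)-2D\eps^2\big)\le\Big(\frac12+o(1)\Big)\Phi_{A_1}(x)+O(\eps^2).
\end{equation}
Since $\Phi_{A_1}(x)\le(2+o(1))\mu_1^2\mu_2$, this settles the non-orientable case.

Let $\Sigma$ be orientable, and suppose that a triple of $A_1$ has its third vertex in $B_2$. By \eqref{eq:same}, the two links use different matchings between $B_1$ and $B_2$. After relabelling, $H$ contains the M\"obius band \eqref{eq:mob}, which is impossible. Hence $\Phi_{A_1}(x)\le(2+o(1))\mu_1^2\mu_3$, and \eqref{eq:upper} settles the case of genus at least two.

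On the torus, the proof of Theorem \ref{thm:3} shows that $N=\{134,346,235,245\}$, up to relabelling within the pairs. So $\Phi_N(x)=(1+o(1))\mu_1\mu_2^2$, and the first inequality in \eqref{eq:upper} completes the proof.\qed

\end{document}
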